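# Dunn–Lurie additivity from heaps of little cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $\mathbb E_m\otimes\mathbb E_n\simeq\mathbb E_{m+n}$ as ∞-operads, for all $m,n\ge0$. We show that one explicit simplicial monoid, whose elements are heaps of little $n$-cubes, is both the free $\mathbb E_1$-algebra in $\mathbb E_n$-spaces on a point and the free $\mathbb E_{n+1}$-space on a point. The first assertion comes down to a two-step contraction of a finite poset, and the second to the convexity of a space of intervals.

## 1. Introduction

Let $\mathbb E_n$ be the ∞-operad of little $n$-cubes. We use the same symbol for an ∞-operad and for its total ∞-category over $\mathrm{Fin}_*$.

A *bifunctor* $\mathcal O\times\mathcal O'\to\mathcal D$ of ∞-operads is a functor that lies over the smash product of pointed finite sets and sends pairs of inert morphisms to inert morphisms. A bifunctor $\beta:\mathcal O\times\mathcal O'\to\mathcal P$ is a *tensor product* if, for every ∞-operad $\mathcal D$, composition with $\beta$ is an equivalence from $\mathrm{Alg}_{\mathcal P}(\mathcal D)$ to the ∞-category of bifunctors $\mathcal O\times\mathcal O'\to\mathcal D$.

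**Theorem** (Lurie [DAG, Theorem 1.2.2]). *For all $m,n\ge 0$, the bifunctor $\mu:\mathbb E_m\times\mathbb E_n\to\mathbb E_{m+n}$ given by products of cubes is a tensor product.*

In particular, $\mathrm{Alg}_{\mathbb E_{m+n}}(\mathcal C)\simeq\mathrm{Alg}_{\mathbb E_m}(\mathrm{Alg}_{\mathbb E_n}(\mathcal C))$ for every symmetric monoidal ∞-category $\mathcal C$. This is the central theorem of [DAG]. That paper's treatments of iterated loop spaces, nonunital algebras and Deligne's conjecture rest on it.

### Previous proofs

Dunn [D] proved additivity for the strict Boardman–Vogt tensor product of the little cubes operads, and Barata and Moerdijk [BM] gave a much shorter proof. Brun, Fiedorowicz and Vogt [BFV] treated the strict tensor product of the associative operad with little cubes. Fiedorowicz and Vogt [FV] treated cofibrant $E_n$-operads. The strict tensor product is not homotopy invariant, so these results do not give the Theorem without a further comparison.

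The proofs of the ∞-operadic statement known to me follow three routes.

* **Lurie** [DAG], [HA, Theorem 5.1.2.2]. The proof in [DAG] replaces the product by a wreath product, using a long analysis of simplices (Theorem B.7.5). It then uses relative Kan extensions and a cofinality statement (Lemma 1.2.7), which rests on a generalized Seifert–van Kampen theorem (Theorem A.1.1).
* **Harpaz** [Har] reorganizes Lurie's ideas through a theory of weak ∞-operads and their approximations. Carmona and Švraka [CŠ] extend this method to Swiss-cheese operads.
* **Ayala and Berry** [AB] deduce additivity for $\mathbb E_n$-algebras from an additivity theorem for factorization algebras.

### What is new

The proof below uses no wreath products, approximations of operads, factorization algebras, cofinality arguments or generalized Seifert–van Kampen theorem. It uses no lemma of [DAG] and no version of strict additivity. Its inputs are the general facts listed in §2. It has three steps.

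* **A.** For any graph, the inclusion of the "clique part" in the nerve of its monoid of heaps is inner anodyne (§3).
* **B.** Hence the monoid $M$ of heaps of little $n$-cubes is the free $\mathbb E_1$-algebra in $\mathbb E_n$-spaces on one generator (§4).
* **C.** $M$ is equivalent to the free $\mathbb E_{n+1}$-space on one generator (§5).

The Theorem follows formally (§6). To my knowledge, the use of A to prove B is new. It replaces the coherence arguments of the earlier proofs by a statement about discrete monoids.

Several ingredients have precedents.

* Heaps are due to Cartier–Foata [CF] and Viennot [V].
* Step A is a directed analogue of the asphericity of the Salvetti complex of a right-angled Artin group [CD].
* The idea of comparing a partial monoid of configurations in $\mathbb R^n$ with a monoid of configurations in $\mathbb R^{n+1}$ is Segal's [S2].
* $M$ is a simplicial version of the free algebra over the operad studied in [BFV]. Step C is a version of their Theorem C, with a short direct proof.
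* Detecting equivalences of ∞-operads on free algebras in spaces is standard; see for example [SY].

Barkan and Steinebrunner [BS] make a different use of Segal equivalences in the study of tensor products.

## 2. Conventions and standard facts

### Cubes

A *graph* is a set with a symmetric irreflexive relation $\perp$. Maps of graphs preserve $\perp$. A *clique* is a finite, possibly empty, subset whose distinct elements are pairwise $\perp$.

A *little $n$-cube* is a map $[-1,1]^n\to[-1,1]^n$ that is a product of $n$ strictly increasing affine maps. Let $\Gamma^n_q$ be the set of continuous families $c=(c_t)_{t\in|\Delta^q|}$ of little $n$-cubes. Put $c\perp c'$ if $c_t$ and $c'_t$ have disjoint images for every $t$. Then $\Gamma^n_\bullet$ is a simplicial graph, and composition of cubes satisfies

$$c\perp c'\ \Rightarrow\ ac\perp ac',\qquad\qquad a\perp a'\ \Rightarrow\ ac\perp a'c'\ \text{ for all }c,c'. \tag{1}$$

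The simplicial operad $C_n$ has as $q$-simplices of $C_n(k)$ the $k$-tuples of pairwise $\perp$ elements of $\Gamma^n_q$. Thus $C_n(k)$ is the singular complex of the space of $k$-tuples of disjoint little cubes. We take $\mathbb E_n$ to be the operadic nerve of $C_n$.

The definition in [DAG] asks only that the interiors of the cubes be disjoint. Shrinking each cube about its centre shows that the inclusion of our operad in that one is an equivalence. The inclusion commutes with $\mu$, so the two forms of the Theorem are equivalent.

### Standard facts

Let $\mathcal S$ be the ∞-category of spaces, with its cartesian monoidal structure.

**(F1) Tensor products** [HA, §2.2.5]. Tensor products exist. Write $\mathcal O\odot\mathcal O'$ for the preoperad $\mathcal O\times\mathcal O'$, mapped to $\mathrm{Fin}_*$ by the smash product and marked by pairs of inert morphisms. A bifunctor is a tensor product exactly when $\mathcal O\odot\mathcal O'\to\mathcal P$ is a weak equivalence of preoperads. The operation $\odot$ is associative and preserves weak equivalences in each variable.

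**(F2) Algebras for the cartesian product** [HA, §§2.4.1–2.4.2, 3.2.4]. Let $\mathcal C$ have finite products. Then $\mathrm{Alg}_{\mathcal O}(\mathcal C)$ is the full subcategory of $\mathrm{Fun}(\mathcal O,\mathcal C)$ on the functors whose value on a list of colours is, via the inert maps, the product of the values on its entries. Applying this twice identifies the ∞-category of bifunctors from $\mathcal O\times\mathcal O'$ to $\mathcal S$ with
$$\mathrm{Alg}_{\mathcal O}(\mathrm{Alg}_{\mathcal O'}(\mathcal S))\subset\mathrm{Fun}(\mathcal O\times\mathcal O',\mathcal S).$$
We use two special cases.

* $\mathrm{Alg}_{\mathbb E_0}(\mathcal C)\simeq\mathcal C_{*/}$ [HA, 2.1.3.9].
* The map $C_1\to\mathrm{Ass}$ that records the order of the intervals is an equivalence. The bar construction identifies $\mathrm{Alg}_{\mathrm{Ass}}(\mathcal C)$ with the full subcategory of $\mathrm{Fun}(\Delta^{op},\mathcal C)$ on the *Segal monoids*, that is, those $B$ whose Segal maps $B_p\to (B_1)^p$ are equivalences for all $p\ge0$ [HA, 4.1.2.10].

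**(F3) Free algebras** [HA, §3.1.3]. Suppose that all colours of $\mathcal O$ are equivalent to a given one, and let $\mathcal O(k)$ be the space of $k$-ary operations on it. A map from a space $X$ to an algebra $Y\in\mathrm{Alg}_{\mathcal O}(\mathcal S)$ exhibits $Y$ as free on $X$ if and only if the induced map
$$\coprod_{k\ge0}(\mathcal O(k)\times X^k)_{h\Sigma_k}\to Y$$
is an equivalence.

**(F4) Segal equivalences** [JT, §3]. A map $X\to Y$ in $\mathrm{Fun}(\Delta^{op},\mathcal S)$ is a *Segal equivalence* if $\mathrm{Map}(Y,B)\to\mathrm{Map}(X,B)$ is an equivalence for every Segal space $B$. Segal equivalences are closed under colimits. An inner anodyne map of simplicial sets, regarded as a map of levelwise discrete simplicial spaces, is a Segal equivalence.

**(F5) Mayer–Vietoris** [S1, §4], [DI]. A space covered by two open sets $U,V$ is weakly equivalent to the homotopy pushout of $U\leftarrow U\cap V\to V$. By induction, for every finite open cover $\{W_\lambda\}$ of a space $W$, the inclusion $\bigcup_\lambda\mathrm{Sing}\,W_\lambda\subset\mathrm{Sing}\,W$ is a weak equivalence.

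### Strict models

Put
$$\mathcal A_n=\mathrm{Alg}_{\mathbb E_n}(\mathcal S),\qquad \mathcal B_{m,n}=\mathrm{Alg}_{\mathbb E_m}(\mathcal A_n).$$
A simplicial set $Y$ with an action of $C_n$ defines a simplicial functor $\langle r\rangle\mapsto Y^r$ on the category of operators. After applying $\mathrm{Sing}|-|$ and taking nerves, it gives an object of $\mathcal A_n$.

Actions of $C_m$ and $C_n$ on $Y$ *interchange* if the operations of one are homomorphisms for the other. They then define a functor $(\langle r\rangle,\langle s\rangle)\mapsto Y^{rs}$, and so an object of $\mathcal B_{m,n}$. If they come from an action of $C_{m+n}$ through $a\mapsto a\times\mathrm{id}$ and $c\mapsto\mathrm{id}\times c$, this object is $\mu^*Y$.

For a set $X$, put
$$F_n(X)=\coprod_{k\ge0}C_n(k)\times_{\Sigma_k}X^k .$$
Its $q$-simplices are the cliques of $\Gamma^n_q$ equipped with a map to $X$. Since $\Sigma_k$ acts freely on $C_n(k)$, (F3) shows that $F_n(X)$ is free on $X$ in the ∞-category $\mathcal A_n$. In particular, the terminal object $*=F_n(\varnothing)$ of $\mathcal A_n$ is also initial.

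## 3. Heaps

Let $\Gamma$ be a graph. Consider a finite set of *pieces*, each labelled by an element of $\Gamma$. A *conflict* is a pair of distinct pieces whose labels are not $\perp$. A *heap* is such a labelled set together with an orientation $i\to j$ of each conflict, with no directed cycle.

Let $M(\Gamma)$ be the set of isomorphism classes of heaps. It is a monoid: $hh'$ is the disjoint union, with every conflict between $h$ and $h'$ oriented from $h$ to $h'$. We use three immediate properties.

* **(H1)** A heap has no nontrivial automorphism. Indeed, pieces with the same label are pairwise in conflict, so the orientation orders them totally.
* **(H2)** $M(\Gamma)$ is a functor from graphs to monoids. A map of graphs acts by relabelling the pieces and forgetting the orientations of pairs that are no longer in conflict.
* **(H3)** If every label of $h$ is $\perp$ to every label of $h'$, then $hh'=h'h$.

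Call a heap *flat* if it has no conflicts. Flat heaps are the same as cliques. Let $N(\Gamma)$ be the nerve of $M(\Gamma)$, and let
$$K(\Gamma)\subset N(\Gamma)$$
consist of the simplices $(h_1,\dots,h_p)$ whose product $h_1\cdots h_p$ is flat. Inner faces and degeneracies preserve the product, and outer faces delete pieces from it. So $K(\Gamma)$ is a simplicial subset.

**Proposition A.** *For every graph $\Gamma$, the inclusion $K(\Gamma)\subset N(\Gamma)$ is inner anodyne.*

For the graph with one vertex, this is the familiar inclusion of $\Delta^1/\partial\Delta^1$ in the nerve of $\mathbb N$.

For a simplicial set $P$, put $\widehat P=\Delta^0\star P\star\Delta^0$. Let $\partial\widehat P\subset\widehat P$ consist of the simplices that miss at least one of the two cone points.

**Lemma 1.** *If $P$ is weakly contractible, then $\partial\widehat P\subset\widehat P$ is inner anodyne.*

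*Proof.* Consider the monomorphisms $Q\subset R$ for which $\partial\widehat R\cup\widehat Q\subset\widehat R$ is inner anodyne. They are closed under pushouts, transfinite composition and retracts. They include every horn $\Lambda^k_i\subset\Delta^k$ with $0\le i\le k$, because the resulting map is the inner horn $\Lambda^{k+2}_{i+1}\subset\Delta^{k+2}$. So they include every anodyne map, and in particular the inclusion of a vertex $v$ of $P$. It remains to note that $\partial\widehat P\subset\partial\widehat P\cup\widehat{\{v\}}$ is a pushout of $\Lambda^2_1\subset\Delta^2$. ∎

*Proof of Proposition A.* A *down-set* of a heap $h$ is a set $U$ of pieces such that $i\to j$ and $j\in U$ imply $i\in U$. Let $P_h$ be the nerve of the poset of nonempty proper down-sets.

*If $h$ is not flat, then $P_h$ is weakly contractible.* Let $S$ be the set of pieces with no incoming arrow. Every subset of $S$ is a down-set. Every nonempty down-set meets $S$, by acyclicity. Also $S\ne h$, since $h$ has a conflict. Hence
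$$U\ \supseteq\ U\cap S\ \subseteq\ S$$
is a zigzag of natural transformations from the identity of the poset to a constant map.

Now fix a non-flat heap $h$. Then $\widehat{P_h}$ is the nerve of the poset of all down-sets of $h$. Regarding subsets of $h$ as heaps, define
$$\varphi_h:\widehat{P_h}\to N(\Gamma),\qquad (U_0\subseteq\dots\subseteq U_p)\mapsto(U_1\setminus U_0,\ \dots,\ U_p\setminus U_{p-1}).$$
This map is simplicial, because $(V\setminus U)(W\setminus V)=W\setminus U$ for down-sets $U\subseteq V\subseteq W$. The displayed simplex has product $U_p\setminus U_0$. Two facts follow.

1. The simplices of $\partial\widehat{P_h}$ go to simplices whose product has fewer pieces than $h$.
2. The remaining simplices, those with $U_0=\varnothing$ and $U_p=h$, go bijectively to the simplices with product $h$.

In (2), surjectivity holds by the definition of the product. For injectivity, suppose that two chains have isomorphic successive differences. These isomorphisms assemble to an automorphism of $h$ carrying one chain to the other. It is the identity by (H1).

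Let $N^{(r)}$ be the union of $K(\Gamma)$ and the simplices whose product has at most $r$ pieces. Then $N^{(0)}=K(\Gamma)$ and $\bigcup_rN^{(r)}=N(\Gamma)$. By the two facts, $N^{(r-1)}\subset N^{(r)}$ is a pushout of
$$\coprod_h\big(\partial\widehat{P_h}\subset\widehat{P_h}\big),$$
where $h$ runs over the isomorphism classes of non-flat heaps with $r$ pieces. This map is inner anodyne by Lemma 1. ∎

## 4. Heaps of cubes form a free algebra

Fix $n\ge0$, and let $M$ be the simplicial monoid $M_q=M(\Gamma^n_q)$. Let $e\in M_0$ be the heap with one piece, labelled by the identity cube.

By the first implication in (1) of §2 and by (H2), each $a\in\Gamma^n_q$ induces a monoid endomorphism $a_*$ of $M_q$. For $(a_1,\dots,a_k)\in C_n(k)_q$, put
$$(a_1,\dots,a_k)\cdot(h_1,\dots,h_k)=(a_{1*}h_1)\cdots(a_{k*}h_k).$$
By the second implication and (H3), the images of $a_{i*}$ and $a_{j*}$ commute for $i\neq j$. So this operation is equivariant for permutations and is a monoid homomorphism $M_q^k\to M_q$. It is unital and associative because $\mathrm{id}_*=\mathrm{id}$ and $(ab)_*=a_*b_*$.

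Thus $M$ is a $C_n$-algebra in simplicial monoids. Letting $C_1$ act through $\mathrm{Ass}$, we regard $M$ as an object of $\mathcal B_{1,n}$.

**Proposition B.** *$M$ is free on $e$ in $\mathcal B_{1,n}$. That is, for every $B\in\mathcal B_{1,n}$, evaluation at $e$ is an equivalence from $\mathrm{Map}(M,B)$ to the underlying space of $B$.*

*Proof.* By (F2), $\mathcal B_{1,n}$ is the ∞-category of Segal monoids in $\mathrm{Fun}(\Delta^{op},\mathcal A_n)$. The object $M$ corresponds to its bar construction $N$, with $N_p=M^p$. Let $K_p\subset N_p$ consist of the tuples with flat product, so that
$$(K_p)_q=K(\Gamma^n_q)_p,\qquad (N_p)_q=N(\Gamma^n_q)_p .$$
A $p$-tuple of heaps with flat product is the same as a clique with a map to $\{1,\dots,p\}$. Comparing the actions, we see that $K_p$ is a $C_n$-subalgebra of $N_p$, and that
$$K_p=F_n(\{1,\dots,p\}),$$
with free generators the $p$ tuples $(1,\dots,e,\dots,1)$.

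Let $B$ be a Segal monoid in $\mathcal A_n$. We show that restriction and evaluation at $e\in K_1$,
$$\mathrm{Map}(N,B)\longrightarrow\mathrm{Map}(K,B)\longrightarrow B_1,$$
are both equivalences. The mapping spaces are taken in $\mathrm{Fun}(\Delta^{op},\mathcal A_n)$.

*The first map.* Regard $K$, $N$ and $B$ as functors $\mathbb E_n\to\mathrm{Fun}(\Delta^{op},\mathcal S)$. This does not change the mapping spaces. The values of $B$ are Segal spaces.

The value of $K\to N$ at $\langle r\rangle$ is the map of cartesian powers $K^r\to N^r$. Every simplicial set is naturally the homotopy colimit of its sets of simplices. So this map is the colimit, over $[q]\in\Delta^{op}$, of the maps of levelwise discrete simplicial spaces
$$K(\Gamma^n_q)^r\to N(\Gamma^n_q)^r .$$
Each of these is the inclusion $K(\Gamma)\subset N(\Gamma)$, where $\Gamma$ consists of $r$ copies of $\Gamma^n_q$ and elements of different copies are declared $\perp$. By Proposition A and (F4), $K^r\to N^r$ is a Segal equivalence.

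A space of natural transformations is a limit (an end) of mapping spaces between values. Hence $\mathrm{Map}(N,B)\to\mathrm{Map}(K,B)$ is an equivalence.

*The second map.* The element $e\in K_1$ defines a map $\Delta^1\to K$ in the simplicial direction $p$. Applying $F_n$ in each degree $p$ gives a strictly commutative square of simplicial $C_n$-algebras
$$\begin{array}{ccc}F_n(\partial\Delta^1)&\longrightarrow&F_n(\Delta^1)\\ \downarrow&&\downarrow\\ F_n(\varnothing)&\longrightarrow&K,\end{array}$$
in which the left arrow is the unique map to a point.

In degree $p$, the algebra $F_n(\Delta^1_p)$ is the coproduct in $\mathcal A_n$ of $F_n(\partial\Delta^1_p)$ and the free algebra on the $p$ nonconstant maps $[p]\to[1]$. The right arrow sends these $p$ generators bijectively to the free generators of $K_p$. As $F_n(\varnothing)$ is initial, the square is a pushout in $\mathcal A_n$ in each degree, and hence in $\mathrm{Fun}(\Delta^{op},\mathcal A_n)$.

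Mapping the square into $B$ identifies $\mathrm{Map}(K,B)$, by evaluation at $e$, with a fibre of $B_1\to B_0\times B_0$. Since $B_0$ is contractible, this fibre is $B_1$. ∎

## 5. Heaps of $n$-cubes are configurations of $(n+1)$-cubes

Let $G=F_{n+1}(*)$, and write $e$ also for its generator.

**Proposition C.** *There is an equivalence $\mu^*G\simeq M$ in $\mathcal B_{1,n}$ that preserves $e$.*

*Proof.* Let $D_{s,q}$ be the set of finite subsets of $\Gamma^1_s\times\Gamma^n_q$ in which any two distinct members $(I,c)$ and $(I',c')$ satisfy
$$I\perp I'\quad\text{or}\quad c\perp c'. \tag{2}$$
These sets form a bisimplicial set. Let $D$ be its diagonal.

The rule $(I,c)\mapsto I\times c$ embeds $D$ in $G$. The image contains $e$, and by (1) it is closed under the actions of $C_1$ and $C_n$. So $D\subset\mu^*G$ is a map in $\mathcal B_{1,n}$.

Define $\pi:D_{s,q}\to M_q$ as follows. The pieces of the heap are the members $(I,c)$, each labelled by its $c$. If two pieces are in conflict, then $I\perp I'$ by (2). Since $|\Delta^s|$ is connected, one of the two intervals lies to the left of the other for all parameter values. Orient the conflict from left to right. This orientation is acyclic.

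The map $\pi$ commutes with the simplicial operators in $q$ and is invariant under those in $s$. On the diagonal it gives a map $\pi:D\to M$ that preserves $e$. It also preserves both actions:

* An operation of $C_1$ places its inputs side by side in the first coordinate. This multiplies their heaps in left-to-right order.
* An operation $(a_1,\dots,a_k)$ of $C_n$ leaves all intervals unchanged and relabels the $i$th input by $a_i$. There are no conflicts between different inputs.

It remains to show that both maps in $G\leftarrow D\to M$ are weak equivalences.

*The inclusion $D\subset G$.* Let $W$ be the space of $k$-tuples of disjoint little $(n+1)$-cubes $I_i\times c_i$, so that $\mathrm{Sing}\,W=C_{n+1}(k)$. Let $\lambda$ be a choice, for each pair $i<j$, of one of the two conditions
$$\text{“}I_i\text{ and }I_j\text{ are disjoint”},\qquad\text{“}c_i\text{ and }c_j\text{ are disjoint”}.$$
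Let $W_\lambda\subset W$ be the subset where all the chosen conditions hold. These finitely many sets cover $W$, and they are open because the cubes are compact.

By (F5), $\bigcup_\lambda\mathrm{Sing}\,W_\lambda\subset\mathrm{Sing}\,W$ is a weak equivalence. The group $\Sigma_k$ acts freely on both sides, so the map of quotients is a weak equivalence too. The disjoint union of these maps over $k$ is $D\subset G$.

*The map $\pi$.* A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals. So it suffices to fix $q$ and show that the map from $D_{\bullet,q}$ to the discrete set $M_q$ has weakly contractible fibres.

By (H1), the fibre over a heap $h$ is the singular complex of the space
$$\{(I_i)_{i\in h}\ :\ I_i\text{ is a little interval, and }I_i\text{ lies strictly to the left of }I_j\text{ whenever }i\to j\}.$$
This space is defined by linear inequalities in the endpoints, so it is convex. It is nonempty because an acyclic orientation extends to a total order. ∎

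## 6. Proof of the Theorem

**Lemma 2.** *If $\mu^*F_{m+n}(*)$ is free on its generator in $\mathcal B_{m,n}$, then the Theorem holds for $(m,n)$.*

*Proof.* Choose a tensor product $\beta:\mathbb E_m\times\mathbb E_n\to\mathcal P$ and a map $f:\mathcal P\to\mathbb E_{m+n}$ with $f\beta\simeq\mu$. We must show that $f$ is an equivalence.

The bifunctor $\beta$ factors through the full suboperad $\mathcal P'\subset\mathcal P$ on the colours equivalent to $\beta(\langle1\rangle,\langle1\rangle)$. By the universal property, the identity of $\mathcal P$ factors through $\mathcal P'$ up to equivalence. So $\mathcal P'=\mathcal P$, and (F3) applies to $\mathcal P$.

By (F2), $\beta^*:\mathrm{Alg}_{\mathcal P}(\mathcal S)\to\mathcal B_{m,n}$ is an equivalence that preserves underlying spaces. The hypothesis therefore says that $f^*F_{m+n}(*)$ is the free $\mathcal P$-algebra on its generator. By (F3), both the composite
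$$\coprod_k\mathcal P(k)_{h\Sigma_k}\longrightarrow\coprod_k\mathbb E_{m+n}(k)_{h\Sigma_k}\longrightarrow F_{m+n}(*)$$
and its second arrow are equivalences. Hence so is each map $\mathcal P(k)_{h\Sigma_k}\to\mathbb E_{m+n}(k)_{h\Sigma_k}$.

Taking homotopy fibres over $B\Sigma_k$ shows that $\mathcal P(k)\to\mathbb E_{m+n}(k)$ is an equivalence for every $k\ge0$. Both ∞-operads have one colour up to equivalence, so $f$ is an equivalence. ∎

We now prove the Theorem by induction on $m$, for all $n$ at once.

**The case $m=0$.** The terminal object of $\mathcal A_n$ is initial. So the forgetful functor $\mathcal B_{0,n}\simeq(\mathcal A_n)_{*/}\to\mathcal A_n$ is an equivalence. It sends $\mu^*F_n(*)$ to the free algebra $F_n(*)$, and Lemma 2 applies.

**The case $m=1$.** Propositions B and C give the hypothesis of Lemma 2.

**The case $m\ge2$.** This last step is the same formal induction as in [DAG]. The product of cubes is associative, so there is a commutative square of preoperads
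$$\begin{array}{ccc}\mathbb E_1\odot\mathbb E_{m-1}\odot\mathbb E_n&\longrightarrow&\mathbb E_m\odot\mathbb E_n\\ \downarrow&&\downarrow\\ \mathbb E_1\odot\mathbb E_{m-1+n}&\longrightarrow&\mathbb E_{m+n}.\end{array}$$
The horizontal maps are weak equivalences by the case $m=1$ and (F1). The left map is a weak equivalence by induction and (F1). Hence so is the right map, which is $\mu$. ∎

## References

[AB] D. Ayala and E. Berry, *Additivity of factorization algebras*, preprint, 2023.

[BFV] M. Brun, Z. Fiedorowicz and R. M. Vogt, *On the multiplicative structure of topological Hochschild homology*, Algebr. Geom. Topol. 7 (2007); arXiv:math/0410367.

[BM] M. Barata and I. Moerdijk, *On the additivity of the little cubes operads*, Homology Homotopy Appl. 27 (2025), no. 2, 171–179.

[BS] S. Barkan and J. Steinebrunner, *Segalification and the Boardman–Vogt tensor product*, arXiv:2301.08650.

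[CD] R. Charney and M. W. Davis, *Finite $K(\pi,1)$s for Artin groups*, in Prospects in Topology, Ann. of Math. Stud. 138, 1995.

[CF] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, 1969.

[CŠ] V. Carmona and A. Švraka, *Additivity of constructible factorization algebras over manifolds with corners*, arXiv:2510.26504.

[D] G. Dunn, *Tensor product of operads and iterated loop spaces*, J. Pure Appl. Algebra 50 (1988), 237–258.

[DAG] J. Lurie, *Derived Algebraic Geometry VI: $\mathbb E[k]$-Algebras*, arXiv:0911.0018.

[DI] D. Dugger and D. C. Isaksen, *Topological hypercovers and $\mathbb A^1$-realizations*, Math. Z. 246 (2004), 667–689.

[FV] Z. Fiedorowicz and R. M. Vogt, *An additivity theorem for the interchange of $E_n$ structures*, Adv. Math. 273 (2015), 421–484.

[HA] J. Lurie, *Higher Algebra*, 2017.

[Har] Y. Harpaz, *Little cube algebras and factorization homology*, lecture notes.

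[JT] A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007), 277–326.

[S1] G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968), 105–112.

[S2] G. Segal, *Configuration-spaces and iterated loop-spaces*, Invent. Math. 21 (1973), 213–221.

[SY] T. M. Schlank and L. Yanovski, *The ∞-categorical Eckmann–Hilton argument*, Algebr. Geom. Topol. 19 (2019), 3119–3170.

[V] G. X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, Lecture Notes in Math. 1234 (1986), 321–350.
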